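\documentclass[twocolumn,amsmath,amssymb,prl,floatfix]{revtex4-1}

\begin{document}

\title{Saturation time and growth law of Rydberg aggregates in a dissipative gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A noisy gas that is driven off resonance to a Rydberg state fills with aggregates of excited atoms. The mean-field estimate of the time this takes contains the twelfth power of the ratio of interaction range to facilitation radius, whereas simulations point to powers between 7 and 9. We prove that for a dense $d$-dimensional lattice gas the power is $6(d+2)/(d+1)$, that is, $9$, $8$ and $15/2$ for $d=1,2,3$. More generally, we determine the excitation density at all times up to constant factors, keeping de-excitation and the full van der Waals tails in the effective Master equation. In one dimension we obtain the exact limiting growth curve. We also show that the meta-stable saturated state is not hyperuniform.
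\end{abstract}

\maketitle

A Rydberg atom can shift its neighbours into resonance with a detuned laser. This facilitation produces aggregates of excitations, which have been observed in cold clouds \cite{Schempp14,Malossi14} and in thermal vapour \cite{Urvoy15}. Lesanovsky and Garrahan \cite{LG14} identified four stages of the dynamics under strong dephasing: independent excitation, aggregate growth, a meta-stable plateau and slow final relaxation. They estimated the saturation time in mean field and noted that their simulations require its exponent $12$ to be replaced by a value between $7$ and $9$. They also suggested that the plateau might be hyperuniform \cite{Torquato03}. Later work fitted effective exponents \cite{Urvoy15}, developed an approximate scaling theory for resonant driving \cite{Gutierrez15}, and studied facilitation between neighbouring lattice sites \cite{Gribben18,Wen26}. Closest to our subject is Ref.~\cite{Gribben18}, where the Kolmogorov-Johnson-Mehl-Avrami (KJMA) picture \cite{KJMA} was applied to such a chain and checked numerically. Rigorous growth laws are known for models in which particles can only help growth \cite{DS97,Cerf13,Bezborodov18}. That property fails in a Rydberg gas, where each excitation both facilitates and blocks, and moves narrow resonances far away.

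Here we derive the growth law directly from the many-body rates, in one, two and three dimensions. The result fixes the saturation exponent and shows that the mean-field time marks the end of the plateau instead of its beginning. The main new ingredient is a geometric property of the interaction potential which limits the speed of aggregates. We then find the exact growth curve in one dimension and bound the fluctuations of the excitation number.

Our model is the effective Master equation of Refs.~\cite{LG13,LG14}. Two-level atoms occupy a hypercubic lattice of spacing $a$ in dimension $d\le3$, and all start in the ground state. They are driven with Rabi frequency $\Omega$ and detuning $\Delta<0$, dephase at a rate $\gamma\gg\Omega$, and interact with dispersion coefficient $C_6$. In lattice units the interaction range is $R=a^{-1}(2C_6/\gamma)^{1/6}$ and the facilitation radius is $r\equiv r_\mathrm{fac}=a^{-1}(C_6/|\Delta|)^{1/6}$. From now on we measure positions in facilitation radii, so that there are $r^d$ atoms per unit volume, and we use a periodic box of side $L$. The excited atoms $y$, with their periodic images, generate the potential
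\begin{equation}
U(x)=\sum_y|x-y|^{-6}.
\end{equation}
In the time $\tau=4\Omega^2t/\gamma$, the occupation $n_x\in\{0,1\}$ of the Rydberg state flips in either direction at the rate
\begin{equation}
\Gamma_x=\frac{1}{1+\lambda^2(U_x-1)^2},\qquad
\lambda=\Big(\frac Rr\Big)^6=\frac{2|\Delta|}{\gamma},
\label{eq:rate}
\end{equation}
where $U_x$ is $U(x)$ without the atom at $x$ and its images. We write $p=\langle n_x\rangle$, and $\varrho=p\,r^d$ for the number of excitations per unit volume.

A few-body estimate suggests what to expect. In empty space nuclei appear at a rate $r^d/\lambda^2$ per unit volume. Each is surrounded by a resonant shell of thickness $\sim1/\lambda$, in which excitations occur at a total rate $\sim r^d/\lambda$. We therefore use the time
\begin{equation}
s=\tau/\nu,\qquad \nu=\lambda/r^d,
\end{equation}
in which atoms flip at the rates $\nu\Gamma_x\le\nu$. If aggregates spread at a speed of order one, then the KJMA argument makes them fill space when $s^{d+1}/\lambda\sim1$.

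We prove this for narrow shells that are resolved by the lattice, namely for
\begin{equation}
L\ge\lambda\ge K,\qquad r\ge K\lambda,\qquad r^d\ge K\lambda^2.
\label{eq:regime}
\end{equation}
The last condition, which reads $\nu\lambda\le1/K$, is a further restriction only for $d=1$. The symbols $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. The constant $K=K(d)$ is chosen last, and $X\asymp Y$ means $cY\le X\le CY$. Our main result is that, with $s_*=\lambda^{1/(d+1)}$,
\begin{equation}
\varrho(s)\asymp
\begin{cases}
s/\lambda, & s\le1,\\
s^{d+1}/\lambda, & 1\le s\le s_*,\\
1, & s_*\le s\le\lambda,\\
\min\{(s/\lambda)^{\frac{d}{12+d}},r^d\}, & s\ge\lambda.
\end{cases}
\label{eq:main}
\end{equation}
To describe the filling of space, let $f(s)$ be the probability that $U(0)$ has exceeded $2^{-6}$, the potential at two facilitation radii from an excitation, by time $s$. We show that for $s\le\lambda$
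\begin{subequations}\label{eq:f}
\begin{align}
f(s)&\ge\big(1-e^{-cs^{d+1}/\lambda}\big)\big(1-e^{-cs}-\nu s\big),\label{eq:flow}\\
f(s)&\le Cs(1+s)^d/\lambda.\label{eq:fup}
\end{align}
\end{subequations}
For large $\lambda$, every fixed filling fraction between $0$ and $1$ is thus reached at a time of order $s_*$. In the original units the saturation time scale is
\begin{equation}
\tau^{(d)}_\mathrm{sat}=\nu s_*=\Big(\frac{R}{r_\mathrm{fac}}\Big)^{6\frac{d+2}{d+1}}\,r_\mathrm{fac}^{-d}.
\label{eq:tsat}
\end{equation}
The estimate $(R/r_\mathrm{fac})^{12}r_\mathrm{fac}^{-d}$ of Ref.~\cite{LG14} corresponds to $s=\lambda$ and is larger by the factor $\lambda^{d/(d+1)}$.

We begin the proof with two consequences of the blockade. Let $M\ge3/2$. Excitations that were created at $U_x<M$ and are present at the same time are at least $M^{-1/6}$ apart. All others were created with $\Gamma_x\le9/(\lambda M)^2$. Hence $\varrho\le CM^{d/6}+9s/(\lambda M^2)$, and optimizing over $M$ gives
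\begin{equation}
\varrho(s)\le\bar\varrho(s)\equiv C_0\max\{1,s/\lambda\}^{d/(12+d)},
\label{eq:block}
\end{equation}
with a constant $C_0\ge1$. This and $p\le1$ are the upper bounds in the last two lines of Eq.~(\ref{eq:main}).

Conversely, a limited density leaves many atoms with a moderate potential. By translation invariance,
\[
\langle\min(U_0,M)\rangle\le p\sum_{y\ne0}\min(|y|^{-6},M)\le C\varrho M^{1-d/6},
\]
where the sum runs over all sites. Thus $\Pr(U_0>M)\le1/4$ at all times up to $s$ if $M=C\bar\varrho(s)^{6/d}$ with $C$ large enough. Provided that $\bar p\equiv\bar\varrho(s)/r^d\le1/4$, we have at these times
\begin{equation}
\Pr(n_0=0,\ U_0\le M)\ge\tfrac12,
\label{eq:free}
\end{equation}
and $U_0\le M$ implies $\Gamma_0\ge1/(2\lambda^2M^2)$. For $s\le\lambda$ the number $M$ is a constant, so that
\begin{equation}
\partial_s\varrho=\lambda\langle\Gamma_0(1-2n_0)\rangle\ge\frac c\lambda-\nu C_0\ge\frac{c}{2\lambda}.
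\label{eq:slope}
\end{equation}
This gives the lower bound in the first line of Eq.~(\ref{eq:main}).

Next we show that blocking cannot stall an aggregate. Since $|\nabla U|\le6\sum_y|x-y|^{-7}\le6U^{7/6}$, the function $h=U^{-1/6}$ obeys
\begin{equation}
|h(x)-h(x')|\le|x-x'|,\qquad h(x)\le|x-y|
\label{eq:lip}
\end{equation}
for every excited atom $y$, whatever the configuration. Suppose that $h(0)\ge2$ and that $y$ is excited, with $|y|<L/2$. Consider the segments of length $|y|-3/4$ that start at points $w\perp y$, $|w|\le1/8$, and run in the direction of $y$. Along each, $h$ goes from at least $15/8$ to at most $7/8$. By Eq.~(\ref{eq:lip}), each contains an interval of length $1/(10\lambda)$ on which $|h-1|\le1/(20\lambda)$. The set of such points has volume at least $c/\lambda$, and each of them is within $\sqrt d/(2r)\le1/(20\lambda)$ of a lattice site. There are therefore at least $cr^d/\lambda$ sites with $|x|\le|y|-1/2$ and $|h-1|\le1/(10\lambda)$. They are unexcited and have $|U_x-1|\le1/\lambda$, so $\Gamma_x\ge1/2$. Excitations in the ball $|x|\le|y|-1/2$ consequently occur at a total rate of at least $c_1$, a constant which we take to be at most $1$.

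Now fix $s\le\lambda$, put $\ell=c_1s/8$, and let $T$ be the first time at which $h(0)<2$, so that $f(s)=\Pr(T\le s)$. Before $T$, and while the ball $|x|\le\ell$ is empty, all sites with $|x|\le\ell/2$ have $U(x)\le64U(0)\le1$. They are excited at a total rate of at least $c\ell^d/\lambda$. With probability at least $1-e^{-cs^{d+1}/\lambda}$, either $T$ occurs or the ball receives an excitation by time $s/2$.

In the latter case we follow the distance from the origin to the nearest excitation for a further time $s/2$. It increases only if the nearest atom is de-excited, which has probability at most $\nu s$. Until that happens or $T$ occurs, it drops by at least $1/2$ at a rate of at least $c_1$. At most $2\ell=c_1s/4$ such drops are possible, and a Poisson variable of mean $c_1s/2$ is this small with probability at most $e^{-cs}$. This proves Eq.~(\ref{eq:flow}).

At time $T$ the sum of $\min(1,|y|^{-6})$ over the excited atoms is at least $2^{-6}$. If $T\le s$, each of these atoms survives until $s$ with probability at least $1-\nu s\ge1/2$. The mean of the same sum at time $s$ is at most $C\varrho(s)$. Hence $\varrho\ge cf$, which gives the lower bounds in the second and third lines of Eq.~(\ref{eq:main}).

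The matching upper bound is harder. Near a critical point of $U$ with $U\approx1$, the resonant region is much thicker than $1/\lambda$. In the middle of a one-dimensional gap, for example, the total rate can be of order $\sqrt\lambda$. We have to exclude that a succession of such fast events carries an aggregate over long distances.

To this end, call a set of points \emph{separated} if its mutual distances are at least $0.9$. Call a nonempty separated set $S\subset\mathbb R^d$ with a total order $\prec$ \emph{balanced} if every $z\in S$ satisfies
\begin{equation}
\sum_{y\prec z}\frac1{|z-y|^6}\ge\frac12,\qquad
\sum_{y\prec z}\frac{z-y}{|z-y|^8}=0.
\label{eq:bal}
\end{equation}
Such a set would describe an infinite aggregate, with no first atom, that has grown entirely at critical points. We claim that \emph{balanced sets do not exist}.

We use two facts. First, the predecessors of any point of a balanced set form a balanced set. Second, a sequence of ordered separated sets that all meet a fixed ball has a subsequence along which the points converge locally and the order of any two of them is eventually constant. This follows by labelling the points by their distance from the origin and taking a diagonal subsequence. The sums in Eq.~(\ref{eq:bal}) converge too, because points beyond a distance $D$ contribute $O(D^{d-6})$.

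Suppose that balanced sets exist, and choose one, $S$, whose affine hull has the least possible dimension. Fix $o\in S$. For each integer $j\ge1$, take the first of the finitely many points of $S$ within distance $j$ of $o$, and let $S_j$ be the set of its predecessors. This set is balanced and has no point within distance $j$ of $o$. Let $x_j\in S_j$ be closest to $o$, and put $e_j=(x_j-o)/|x_j-o|$. For $y\in S_j$, the inequality $|y-o|\ge|x_j-o|$ gives
\[
e_j\cdot(y-x_j)\ge-\frac{|y-x_j|^2}{2j}.
\]
Along a subsequence, $e_j\to e$ and $S_j-x_j$ converges to a balanced set that contains $0$ and lies in the half-space $e\cdot y\ge0$. This set and the unit vector $e$ both lie in the linear space parallel to the hull of $S$. The second condition in Eq.~(\ref{eq:bal}), taken at $z=0$, forces $e\cdot y=0$ for all $y\prec0$. These points form a balanced set of lower dimension, a contradiction.

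To apply this to the dynamics, call an excitation \emph{facilitated} if it is created at $|U_x-1|<1/2$, and \emph{spontaneous} otherwise. The facilitated excitations present at any time are separated, as $(2/3)^{1/6}>0.9$. Spontaneous ones have $\Gamma_x\le4/\lambda^2$. We can therefore generate them from independent Poisson \emph{marks}, placed on each site at the rate $4\nu/\lambda^2$. A mark excites a ground-state atom with $|U_x-1|\ge1/2$ with probability $\lambda^2\Gamma_x/4$. Conditioning on the marks does not alter the rates of the other flips. For the marks $y$ up to a fixed time $s$ define
\begin{equation}
W(x)=\sum_y\min(1,|x-y|^{-6}),\qquad\langle W(x)\rangle\le\frac{Cs}{\lambda}.
\label{eq:W}
\end{equation}
Given $g\in(0,1)$, a \emph{slow event} is either the creation of a facilitated excitation at a site with $|\nabla U|\ge g$, or the removal of any facilitated excitation.

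\emph{There is a constant $g=g(d)$ such that, for $L>2/g$, every facilitated excitation created by time $s$ at a site with $W(x)<g^6$ is preceded by a slow event within distance $1/g$.} Indeed, take a sequence of counterexamples with $g\to0$, centred at $x=0$. The ball of radius $1/g$ contains no mark and has seen no slow event. All earlier excitations in it are therefore facilitated, are still present, and were created at $|\nabla U|<g$. They form a separated set, ordered by time of creation. On the ball of radius $1/(2g)$, the outside atoms contribute $O(g^{6-d})$ to $U$ and $\nabla U$ at all times. For facilitated atoms this follows from separation, and for spontaneous ones from $W(0)<g^6$. Thus Eq.~(\ref{eq:bal}) holds in the smaller ball up to errors that vanish with $g$. Since $U(0)>1/2$, the set has a point at bounded distance from the origin. A subsequential limit would be balanced, which is impossible.

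We now fix this $g$ and tile the box with cubic cells of side between $1$ and $2$. \emph{The total rate of slow events in a cell is at most $C$.} For removals this follows from separation and $\nu\le1$. For creations, cut the cell into cubes of side at most $cg$, and consider a cube that contains an eligible site. By Eq.~(\ref{eq:lip}), $h\ge1/2$ on this cube, so the second derivatives of $U$ are bounded by $CU^{4/3}\le C$. For small enough $c$, one component of $\nabla U$ then has modulus at least $g/4$ throughout the cube. Along a lattice row in that direction, $U$ changes monotonically in steps of at least $g/(4r)$, and the Lorentzians (\ref{eq:rate}) sum to at most $2+4\pi r/(g\lambda)$. Summing over rows and cubes gives a rate of at most $C\nu r^{d-1}(1+r/\lambda)\le C$.

These two statements allow us to count paths, as in first-passage percolation \cite{Richardson73}. A slow event either creates a facilitated excitation or follows such a creation at the same site, so the first statement can be iterated. For any excitation at $x_0$ we obtain $k\ge0$ successively earlier slow events at $x_1,\dots,x_k$, with $|x_i-x_{i-1}|\le1/g$ and $W(x_k)\ge g^6$. Given the marks, slow events occur in $k$ prescribed cells in a prescribed order with probability at most $(Cs)^k/k!$. There are at most $C^k$ admissible sequences of cells from a given one. A chain of slow events therefore links two given cells at distance $\ell$ with conditional probability at most
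\begin{equation}
\sum_{k\ge g\ell}\frac{(Cs)^k}{k!}\le e^{C_1s-g\ell}.
\label{eq:cone}
\end{equation}

Call a cell a \emph{source} if $W\ge g^6$ somewhere in it. As $W$ varies by a bounded factor over a cell, this has probability at most $Cs/\lambda$. Let $s\le s_*$, let $B$ be a cube of side $1+s$, and let $q$ be the probability that any atom in $B$ has been excited by time $s$. There are at most $C(1+s)^d$ cells within distance $2C_1s/g$ of $B$. For the more distant ones, the bound (\ref{eq:cone}) is at most $e^{-g\ell/2}$, and its sum over these cells and the cells of $B$ is also at most $C(1+s)^d$. Hence
\begin{equation}
q\le Cs(1+s)^d/\lambda.
\label{eq:q}
\end{equation}
Separation gives $\varrho\le Cq+4s/\lambda$, which proves the upper bounds in the first two lines of Eq.~(\ref{eq:main}). Moreover, $U(0)>2^{-6}$ requires either $W(0)\ge2^{-7}$ or a facilitated excitation at bounded distance. This proves Eq.~(\ref{eq:fup}), which is trivial for $s>s_*$.

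Only the lower bound for $s\ge\lambda$ remains. De-excitation can no longer be discarded at these times, but the rates are symmetric, so the entropy of the distribution $\mu$ over configurations increases. The entropy per atom $\sigma$ obeys
\[
\partial_s\sigma=\nu\sum_{\eta:\,n_0=0}\Gamma_0(\eta)\,(\mu_\eta-\mu_{\eta'})\ln\frac{\mu_\eta}{\mu_{\eta'}},
\]
where $\eta'$ is $\eta$ with the atom at the origin excited. Assume first that $\bar p\le1/4$. All terms are nonnegative, and we keep those with $U_0\le M$, for $M$ as in Eq.~(\ref{eq:free}). Their $\mu_\eta$ sum to at least $1/2$ and their $\mu_{\eta'}$ to at most $\bar p$. The function $(X-Y)\ln(X/Y)$ is convex and homogeneous of degree one, hence subadditive. It follows that $\partial_s\sigma\ge\nu\ln(1/\bar p)/(16\lambda^2M^2)$ at all times up to $s$. Integrating, and using $\nu s/(\lambda M)^2=c\bar p$ and the subadditivity of entropy, we find
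\begin{equation}
p\ln(e/p)\ge\sigma(s)\ge c\,\bar p\ln(1/\bar p).
\end{equation}
Since $\ln(1/\bar p)\ge1$, the ratio $\theta=p/\bar p\le1$ satisfies $\theta[1+\ln(e/\theta)]\ge c$ and is bounded below. Once $\bar p$ has passed $1/4$, the monotonicity of $\sigma$ gives $\sigma\ge c$ and thus $p\ge c$. This completes the proof of Eq.~(\ref{eq:main}). The exponent in its last line is the one predicted by the scaling arguments of Refs.~\cite{LG13,Gutierrez15}.

In one dimension the constants can be found as well. Let $\lambda\to\infty$ with $L\ge\lambda$ and $r/\lambda^2\to\infty$, at fixed $u=\tau/\tau^{(1)}_\mathrm{sat}=s/\sqrt\lambda$. Then, with $\zeta$ the Riemann zeta function,
\begin{equation}
\varrho\to\frac{1-e^{-vu^2}}{\zeta(6)^{1/6}},\qquad
v=\frac{\pi\,\zeta(6)^{4/3}}{6\,\zeta(7)}\approx0.531.
\label{eq:1d}
\end{equation}

In the derivation, $O(\cdot)$ denotes bounds in probability, and we discard events whose probability tends to zero. With space and time divided by $\sqrt\lambda$, the marks converge to a Poisson process of intensity $4$. On each side of any window of length $O(\sqrt\lambda)$ there is thus, at distance $O(\sqrt\lambda)$, an interval of length $A\sqrt\lambda$ without marks, for any fixed $A$. On this scale sources occur only at bounded distance from marks. For large $A$, Eq.~(\ref{eq:cone}) shows that a central piece of length $\sqrt\lambda$ of each interval stays empty. The segment between these pieces feels an outside potential $O(\lambda^{-5/2})$. It contains $O(1)$ marks, at mutual distances of order $\sqrt\lambda$, and $O(\sqrt\lambda)$ excitations. A de-excitation in it has probability $O(\nu\lambda)\to0$.

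Call a gap between excitations long if it exceeds $3/2$. In every other gap $U>3/2$. On the other hand, separation gives $U<1/2$ at distances above $3/2$ from all excitations. Facilitated excitations therefore occur within $3/2$ of the end of a long gap, and do not increase the number of long gaps, which stays $O(1)$. Put $m=\lambda^{1/5}$. A facilitated excitation with $|U_x-1|>1/m$ then has probability $O(sm^2/\lambda)\to0$. A mark within distance $m$ of the end of a long gap has probability $O(sm/\lambda)\to0$. Each remaining mark either adds at most one atom deep inside an aggregate, or falls far from all excitations and becomes a nucleus with probability tending to $1/4$.

Let $a_1,a_2,\dots$ be the successive spacings laid down on one side of a nucleus while the gap ahead exceeds $m$. Resonance and separation imply $0.9\le a_n\le1.1$ and
\begin{equation}
\sum_{k=1}^n(a_n+\dots+a_{n-k+1})^{-6}=1+O(m^{-1}+n^{-5}).
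\end{equation}
The constant spacing $b=\zeta(6)^{1/6}$ satisfies the same relation. Subtracting the two and applying the mean value theorem to each term yields
\[
|a_n-b|\le\sum_{j=1}^{n-1}\beta_j|a_{n-j}-b|+O(m^{-1}+n^{-5}),
\]
with $\beta_j=(11/9)^7\sum_{k>j}k^{-7}$. Because $\sum_j\beta_j=(11/9)^7[\zeta(6)-\zeta(7)]<0.04$, summation over $n$ gives
\[
\sum_{n\le n_0}|a_n-b|=O(1+n_0/m).
\]
The spacings thus converge to $b$ in the mean over steps. So does the slope at the resonance, $|U'|=6\sum_k(a_n+\dots+a_{n-k+1})^{-7}+O(m^{-1}+n^{-5})$, with limit $6\zeta(7)/b^7$.

As $r/\lambda\to\infty$, summing the Lorentzian (\ref{eq:rate}) over sites gives the step rate $[1+o(1)]\pi/|U'|$, which is bounded above and below. The time integrals of this rate between steps are independent exponential variables of mean one. By the law of large numbers the front moves at the speed $\pi b^8/[6\zeta(7)]=v$ and leaves the density $1/b$ behind. A gap that has shrunk to length $m$ receives only $O(m)=o(\sqrt\lambda)$ further excitations. The rescaled aggregates therefore converge to the KJMA process with unit nucleation rate and speed $v$. In it, a point is uncovered exactly when its backward triangle, of area $vu^2$, contains no nucleus. Separation and the Poisson law of the marks bound the second moment of the rescaled excitation number, so its mean converges too. This proves Eq.~(\ref{eq:1d}).

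We return to general $d$ and consider fluctuations, measured by the Mandel parameter $Q=\mathrm{Var}\,\mathcal N/\langle\mathcal N\rangle-1$ of the excitation number $\mathcal N$. During growth they are strongly super-Poissonian. For the number $\mathcal N_B$ in the cube $B$ introduced above,
\begin{equation}
1+Q_B\asymp s^d\qquad(1\le s\le cs_*).
\end{equation}
Indeed, the Cauchy-Schwarz inequality gives $1+Q_B\ge\langle\mathcal N_B\rangle(1/q-1)$. The lower bound then follows from $\langle\mathcal N_B\rangle\asymp s^d\varrho$ and Eqs.~(\ref{eq:main}) and (\ref{eq:q}). For the upper bound, $B$ holds at most $Cs^d$ facilitated excitations, and its number of marks is Poisson with mean at most $C\varrho$. Hence $\langle\mathcal N_B^2\rangle\le Cs^d\langle\mathcal N_B\rangle$.

On the plateau the simulations of Ref.~\cite{LG14} found $Q\approx-1$ for the whole system. We show that, uniformly in the volume,
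\begin{equation}
1+Q\ge c\,(s/\lambda)^2\qquad(s_*\le s\le\lambda).
\label{eq:Q}
\end{equation}
Let $\mathcal J$ be the total number of flips up to time $s$. The kinetic uncertainty relation \cite{Terlizzi19} states that
\[
\langle\mathcal J\rangle\,\mathrm{Var}\,\mathcal N\ge(s\,\partial_s\langle\mathcal N\rangle)^2.
\]
It is the Cram\'er-Rao inequality for a common rescaling of all rates, whose Fisher information is $\langle\mathcal J\rangle$. Now $\mathcal J$ equals $\mathcal N$ plus twice the number of de-excitations, and $\langle\mathcal N\rangle$ increases for $s\le\lambda$. Thus $\langle\mathcal J\rangle\le(1+2\nu s)\langle\mathcal N\rangle\le2\langle\mathcal N\rangle$. We obtain $1+Q\ge(s\,\partial_s\varrho/\varrho)^2/2$, and Eqs.~(\ref{eq:block}) and (\ref{eq:slope}) give Eq.~(\ref{eq:Q}).

Hyperuniformity would mean that the structure factor vanishes as the wave number tends to zero, after $L\to\infty$. At zero wave number it equals $1+Q$, so we need to check that it is continuous there uniformly in $L$. Flipping an atom $y\ne x$ changes the rate at $x$ by at most $J_{xy}=\nu\lambda|x-y|^{-6}$, summed over images. Changing the initial state at $z$ therefore changes $\langle n_x(s)\rangle$ by at most $(e^{sJ})_{xz}$ (Ref.~\cite{Liggett85}, Theorem I.3.9). The martingale formula for the covariance, which sums products of two such changes over all flips, gives
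\[
|\mathrm{Cov}(n_x,n_y)|\le\nu\int_0^s\big(e^{2s'J}\big)_{xy}\,ds'.
\]
Since $d+1<6$, the kernel $J$ has a first spatial moment bounded uniformly in $L$, and hence so does the covariance. The structure factor is thus Lipschitz continuous uniformly in $L$, and its small-wave-number limit obeys the bound (\ref{eq:Q}). The meta-stable state is not hyperuniform at any time on the plateau.

Radiative decay to the ground state at a rate $\kappa$ is easily included. For $s\le\lambda$, the single-atom de-excitation rate entered our estimates through the upper bound $\nu$. If $\kappa\le4\Omega^2/\gamma$, this bound becomes $2\nu$, while $J$ is unchanged. All results up to the end of the plateau, including Eqs.~(\ref{eq:tsat}), (\ref{eq:1d}) and (\ref{eq:Q}), then remain valid with adjusted $c$, $C$ and $K$.

To summarize, we have derived the four stages of the off-resonant dynamics from the many-body rates and found the saturation exponents $9$, $8$ and $15/2$. These lie in the range reported in Ref.~\cite{LG14}, although the lattices simulated there are too coarse for condition (\ref{eq:regime}). In three dimensions Eq.~(\ref{eq:tsat}) gives $\tau_\mathrm{sat}\propto|\Delta|^{7/4}$, against $|\Delta|^{5/2}$ in mean field. The effective exponents near $2$ of Ref.~\cite{Urvoy15}, obtained at $\lambda$ of order ten, fall between the two. Our argument does not give numerical values for $K$ or for the prefactors in two and three dimensions, and we do not claim that Eq.~(\ref{eq:Q}) is sharp. These questions remain open, as does the case of shells thinner than the atomic spacing.

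\end{document}
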